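\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\bar{\nabla}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sp}{\mathbb{S}^n}
\newcommand{\Euc}{\mathbb{R}^{n+1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sym}{\mathrm{Sym}_0}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Orlicz--Minkowski problem]{The Orlicz--Minkowski problem and the centro-affine obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which functions $\varphi$ the Orlicz--Minkowski problem on $\Sp$ is solvable for every positive density. Suppose $\varphi$ is non-decreasing, $\varphi(0)=0$, and $\varphi(s)/s^{n+2}$ is piecewise monotone. We prove, in all dimensions and without symmetry, that the only exceptions are the constant multiples of the centro-affine power $s^{n+2}$. For even densities, the piecewise monotonicity is the only assumption needed. No growth condition is imposed at zero or at infinity. In particular, arbitrarily small, compactly supported changes of $s^{n+2}$ can make the regular problem solvable for all data. If $\varphi$ is not comparable to $s^{n+2}$ in an averaged sense, the piecewise monotonicity can be dropped.
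\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $n\geq1$. By a convex body we mean a compact convex subset of $\Euc$ with interior points. We denote by $\mathrm{K}_o$ the class of those which contain the origin $o$, by $B$ the unit ball, and by $V$ the volume. A convex body $K$ has the support function
\[h_K(u)=\max_{x\in K}\ip{x}{u}\]
and the surface area measure $S_K$, which is the image of $\mathcal{H}^n|_{\partial K}$ under the Gauss map. For a smooth body of positive curvature, $S_K$ has the density $\sigma_n=\det(\n^2h_K+h_K\bar g)$ with respect to the spherical Lebesgue measure $d\theta$. Here $\bar g$ and $\n$ are the round metric and its connection.

Minkowski's theorem identifies the measures of the form $S_K$. In the Orlicz--Minkowski problem, introduced by Haberl, Lutwak, Yang and Zhang \cite{HLYZ}, the surface area measure is weighted by a continuous function $\varphi:(0,\infty)\to(0,\infty)$ of the support function. We consider data with a density. Given $f:\Sp\to(0,\infty)$, put $d\mu_f=d\theta/f$. We look for $K\in\mathrm{K}_o$ and $\gamma>0$ with
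\begin{equation}\label{OM}
\varphi(h_K)\,dS_K=\gamma\,d\mu_f.
\end{equation}
If $\varphi(0^+)=0$, then as usual we set $\varphi(0)=0$ and allow $o\in\partial K$. Otherwise we require $o$ to be an interior point. For smooth $f$ and $\varphi$, the \emph{regular} problem asks for a smooth body of positive curvature with $h_K>0$ and
\begin{equation}\label{ROM}
f\varphi(h_K)\sigma_n=\gamma.
\end{equation}

The choice $\varphi(s)=s^{1-p}$ gives Lutwak's $L_p$-Minkowski problem \cite{Lut}. For positive smooth $f$ it was solved by Chou and Wang \cite{CW} when $1\neq p>-n-1$, with $o$ possibly on the boundary, and by Guang, Li and Wang \cite{GLW1} when $p<-n-1$. At each of the two remaining exponents a non-compact symmetry group produces an obstruction. These groups are the translations for $p=1$, and $SL(n+1)$ for the centro-affine exponent $p=-n-1$, that is, for $\varphi(s)=s^{n+2}$; see \cite{CW}.

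For non-homogeneous $\varphi$, the existence theory rests on growth conditions modeled on ranges of $p$ above $-n-1$. The model is $p>0$ in \cite{HLYZ} (for even data), $p>1$ in Huang--He \cite{HH}, $0<p<1$ in Jian--Lu \cite{JL}, and $-n-1<p<0$ in Bianchi--B\"or\"oczky--Colesanti \cite{BBC}. Bryan, Ivaki and Scheuer \cite{BIS} used curvature flows to solve \eqref{ROM} for even $f$ under any one of four such conditions, and for general $f$ under a condition modeled on $p>n+1$.

Our aim is to show that for positive densities the growth conditions are unnecessary, and that the centro-affine obstruction belongs to the exact power $s^{n+2}$ and not to its order of growth. The freedom in $\gamma$ lets us choose the size of the solution. We prescribe either $\min h_K$, in a fixed point argument, or $V(K)$, in a variational one.

\section{Results}
Throughout the paper we use the functions
\[F(s)=\frac{s^{n+2}}{\varphi(s)},\qquad \Psi(s)=\int_s^\infty\frac{dt}{\varphi(t)}\in(0,\infty],\qquad W(s)=s^{n+1}\Psi(s).\]
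In the centro-affine case $F$ and $W$ are constant.

\subsection{The classification}
We call $F$ \emph{piecewise monotone} if $(0,\infty)$ is a union of finitely many intervals on each of which $F$ is monotone, not necessarily strictly.

\begin{theorem}\label{main}
Suppose
\begin{enumerate}
\item $\varphi:(0,\infty)\to(0,\infty)$ is continuous,
\item $F$ is piecewise monotone.
\end{enumerate}
Then the following statements are equivalent.
\begin{itemize}
\item[(a)] $\varphi$ is not a constant multiple of $s^{n+2}$.
\item[(b)] For every even continuous $f>0$, \eqref{OM} has an $o$-symmetric solution.
\end{itemize}
Suppose in addition that $\varphi$ is non-decreasing with $\varphi(0^+)=0$, or that $\int_1^\infty s^n/\varphi(s)\,ds<\infty$. Then they are also equivalent to
\begin{itemize}
\item[(c)] For every continuous $f>0$, \eqref{OM} has a solution.
\end{itemize}
\end{theorem}

\begin{remark}~
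\begin{enumerate}
\item By Caffarelli's regularity theory \cite{Caf1,Caf2}, if $S_K$ has a positive density of class $C^{k,\alpha}$, where $k\geq0$ and $0<\alpha<1$, then $h_K\in C^{k+2,\alpha}(\Sp)$. Thus for smooth $f$ and $\varphi$, every solution of \eqref{OM} with $h_K>0$ is a smooth solution of \eqref{ROM}. The counterexample for $s^{n+2}$ is smooth and even. So under (2), the theorem determines exactly when the regular even problem is solvable for all data.
\item If $\varphi$ is non-increasing and $\varphi(0^+)=\infty$, the problem without symmetry is solved in \cite{HH}, in the form $dS_K=\gamma\,d\mu_f/\varphi(h_K)$ with $K\in\mathrm{K}_o$. Some additional assumption is needed for (c): if $\varphi$ lies between two positive constants, then $\int u\,dS_K=o$ rules out every $\mu_f$ that is sufficiently concentrated near a point.
\end{enumerate}
\end{remark}

Theorem \ref{main} follows from two existence theorems of wider scope.

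\subsection{The regular problem without symmetry}
\begin{theorem}\label{thmA}
Suppose $\varphi:(0,\infty)\to(0,\infty)$ is continuous and, for some $a>0$,
\begin{enumerate}
\item $F$ is monotone and not constant on $[a,\infty)$,
\item $\int_a^\infty s^n/\varphi(s)\,ds<\infty$.
\end{enumerate}
Then for every continuous $f>0$ there is a solution $K$ of \eqref{OM} with $\min_{\Sp}h_K=a$. All such solutions lie in a fixed ball. If $f$ is even, $K$ can be chosen $o$-symmetric.
\end{theorem}

\begin{remark}~
\begin{enumerate}
\item Nothing is assumed near $s=0$, and (2) holds whenever $F$ is bounded on $[a,\infty)$. Examples are
\[e^s,\qquad s^{n+2}\log(2+s),\qquad s^{n+2}\,\frac{2+s}{1+s},\qquad s^{n+2}(1+\eta\chi(s)),\]
where $\chi:(0,\infty)\to[0,1]$ is a non-zero unimodal bump function and $0<|\eta|<1$.
\item For powers, the theorem covers $-n-1\neq p<-n$. In particular it gives another proof of the existence theorem of \cite{GLW1}.
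\item For critical growth, the closest earlier work known to us is \cite{GLW2}. There the centro-affine curvature is prescribed by a function on $\Euc$ with a constant limit at infinity. In Theorem \ref{thmA} the dependence on the direction is arbitrary and does not decay.
\end{enumerate}
\end{remark}

\subsection{Non-critical functions}
\begin{definition}
We call $\varphi$ \emph{critical} if $0<\inf W\leq\sup W<\infty$.
\end{definition}

\begin{theorem}\label{thmB}
Suppose
\begin{enumerate}
\item $f$ is a Borel function bounded between two positive constants,
\item $\varphi:(0,\infty)\to(0,\infty)$ is continuous and not critical,
\item either
\begin{itemize}
\item[(a)] $f$ is even, or
\item[(b)] $\varphi$ is non-decreasing and $\varphi(0^+)=0$.
\end{itemize}
\end{enumerate}
Then \eqref{OM} has a solution $K$. In the case (3-a), $K$ can be chosen $o$-symmetric. In the case (3-b), $h_K>0$ provided that $\int_0^1s^{n-1}/\varphi(s)\,ds=\infty$.
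\end{theorem}

\begin{remark}~
\begin{enumerate}
\item Here $F$ may oscillate arbitrarily. Each of the four conditions in \cite[Thm.~2.1]{BIS} forces $\varphi$ to be non-critical, so the existence statement of that theorem is included. The papers \cite{HLYZ,JL,BBC} need growth conditions, but they admit more general measures than we do.
\item Maximizing over the position of the origin and modifying $\varphi$ near zero are devices from \cite{CW}. The idea of deforming the whole space of ellipsoids to reach a topological contradiction is due to \cite{GLW1}.
\item We do not treat every $\varphi$. For even $f$, the functions left out are the critical ones for which $F$ is not constant and is monotone on no half-line $[a,\infty)$ where it is non-constant. An example is $s^{n+2}(2+\sin\log s)$.
\end{enumerate}
\end{remark}

\section{Solutions with prescribed minimum}
We use the following facts from convex geometry; see \cite{Sch}. The measure $S_K$ depends weakly continuously on $K$ and satisfies $\int u\,dS_K=o$. Conversely, a finite measure with this property that is not concentrated on a great subsphere equals $S_K$ for a body $K$, unique up to translation. Minkowski's inequality reads
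\begin{equation}\label{mink}
\int_{\Sp}h_K\,dS_M\geq(n+1)V(M)^{\frac{n}{n+1}}V(K)^{\frac1{n+1}}.
\end{equation}
The John ellipsoid of $K$, the unique ellipsoid of largest volume in $K$, depends continuously on $K$. It is a translate of $A_KB$ for a unique symmetric positive definite matrix $A_K$. If it is centered at $o$, then
\begin{equation}\label{john}
A_KB\subset K\subset(n+1)A_KB.
\end{equation}
If $\psi$ is positively homogeneous of degree $-n-1$ and $\det A>0$, then
\begin{equation}\label{cov}
\int_{\Sp}\psi\,d\theta=\det A\int_{\Sp}\psi(Au)\,d\theta.
\end{equation}
We write $\Sym$ for the trace-free symmetric matrices, with the inner product $\tr(SQ)$. The Euclidean gradient $Dh_K(u)\in K$ exists for almost every $u\in\Sp$. Finally, we put $g=1/f$.

\subsection{A Kazdan--Warner type estimate}
Let $L$ be a convex body with $h=h_L>0$, and let $e\in\Sp$. Define
\[d\nu_L=\frac{g\,d\theta}{\varphi(h)},\qquad Q_e=I-(n+1)e\otimes e\in\Sym,\]
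and
\[P(L,e)=\int_{\Sp}\ip{Dh}{Q_eu}\,d\nu_L=\int_{\Sp}\big(h-(n+1)\ip ue\ip{Dh}{e}\big)\,d\nu_L.\]
If $L$ solves \eqref{OM}, then $S_L=\gamma\nu_L$, and the divergence theorem gives
\begin{equation}\label{Pzero}
\gamma P(L,e)=V(L)\tr Q_e=0.
\end{equation}
The next identity is an Orlicz version of the one behind the obstruction in \cite{CW}. It holds whether or not $L$ is a solution.

\begin{lemma}\label{identity}
If $\Psi$ is finite and $g\in C^1(\Sp)$, then
\begin{align*}
P(L,e)=&-\int_{\Sp}g\,hW'(h)\big(1-(n+1)\ip ue^2\big)h^{-n-1}d\theta\\
&-(n+1)\int_{\Sp}W(h)\ip ue\ip{\n g}{e}\,h^{-n-1}d\theta.
\end{align*}
\end{lemma}
\begin{proof}
Let $T_\tau=\exp(\tau Q_e)$, so that $\det T_\tau=1$. By \eqref{cov},
\[\int_{\Sp}g(u)\Psi\big(h(T_{-\tau}u)\big)d\theta=\int_{\Sp}g\Big(\frac{T_\tau u}{|T_\tau u|}\Big)W\Big(\frac{h(u)}{|T_\tau u|}\Big)h(u)^{-n-1}d\theta.\]
Differentiate at $\tau=0$. This is allowed because $h$ is Lipschitz and $\Psi,W,g$ are $C^1$. The left-hand side gives $P(L,e)$, and the right-hand side gives the stated expression.
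\end{proof}

Let $\pi$ be the probability measure
\[d\pi=\frac1N\,h^{-n-1}d\theta,\qquad N=\int_{\Sp}h^{-n-1}d\theta.\]

\begin{lemma}\label{distribution}
If $\min_{\Sp}h=a$, then for all $t\geq a$,
\[\pi(h\geq t)\leq\frac{6\cdot2^{n+1}a}{t},\qquad\pi(h\leq t)\geq\Big(\frac{t-a}{2t}\Big)^{n+1}.\]
\end{lemma}
\begin{proof}
The polar body $L^\circ$ has radial function $1/h$. Hence $\pi(\omega)$ is the fraction of the volume of $L^\circ$ that lies in the cone over $\omega$. Also $L^\circ\subset a^{-1}B$, and $|y_0|=1/a$ for some $y_0\in L^\circ$.

Put $\Omega=L^\circ\cap t^{-1}B$ and $\lambda_k=3ka/t$. There are at least $t/(6a)$ integers $k\geq0$ with $\lambda_k\leq1/2$. For these, the sets $(1-\lambda_k)\Omega+\lambda_ky_0$ are disjoint subsets of $L^\circ$, each of volume at least $2^{-n-1}V(\Omega)$. Since $\pi(h\geq t)\leq V(\Omega)/V(L^\circ)$, the first inequality follows.

For $\lambda=(t-a)/(2t)$, every point of $\lambda L^\circ+(1-\lambda)y_0\subset L^\circ$ has norm at least $(1-2\lambda)/a=1/t$. Thus this set lies in the cone over $\{h\leq t\}$, which gives the second inequality.
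\end{proof}

For the rest of this section we assume the hypotheses of Theorem \ref{thmA}. Put $\ep=1$ if $F$ is non-decreasing on $[a,\infty)$, and $\ep=-1$ otherwise. Fix $a<t_0<t_1$ with $F(t_0)\neq F(t_1)$. For $j\geq t_1$ define the truncations
\[F_j(s)=F(\min\{s,j\}),\qquad\varphi_j(s)=\frac{s^{n+2}}{F_j(s)}.\]
Let $W_j$, $\nu_{L,j}$ and $P_j$ be the objects associated with $\varphi_j$. Then
\begin{align*}
W_j(s)&=\int_1^\infty F_j(sr)r^{-n-2}dr,\\
sW_j'(s)&=(n+1)W_j(s)-F_j(s)=(n+1)\int_1^\infty\frac{F_j(sr)-F_j(s)}{r^{n+2}}dr.
\end{align*}
With $c_0=(a/t_1)^{n+1}|F(t_1)-F(t_0)|>0$, it follows that
\begin{equation}\label{sign}
\ep sW_j'(s)\geq0\quad\hbox{on }[a,\infty),\qquad\ep sW_j'(s)\geq c_0\quad\hbox{on }[a,t_0].
\end{equation}
Let $F^*\equiv F(a)$ if $\ep=-1$, and $F^*=(n+1)W$ if $\ep=1$. On $[a,\infty)$ this function is non-decreasing, and
\begin{equation}\label{major}
F_j,\ W_j,\ |sW_j'|\leq F^*,\qquad\int_a^\infty\frac{F^*(s)}{s^2}ds<\infty.
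\end{equation}
For $\ep=1$ the integral is finite because
\[\int_a^\infty s^{n-1}\Psi(s)\,ds\leq\frac1n\int_a^\infty\frac{s^n}{\varphi(s)}ds.\]

\begin{proposition}\label{key}
For every $C_0>0$ there is $T_0=T_0(C_0,n,f,\varphi,a)$ with the following property. Let $j\geq t_1$, $T\geq T_0$, $e\in\Sp$, and let $L$ be a convex body such that
\begin{enumerate}
\item $\min_{\Sp}h_L=a$,
\item $|\ip xe|\leq T$ for all $x\in L$,
\item $T\int_{\Sp}|\ip ue|\,d\nu_{L,j}\leq C_0\int_{\Sp}h_L\,d\nu_{L,j}$.
\end{enumerate}
Then $\ep P_j(L,e)<0$.
\end{proposition}
\begin{proof}
All constants below are independent of $j,T,e,L$. By Lemma \ref{distribution}, for $t\geq a$,
\begin{equation}\label{tail}
\int_{\{h\geq t\}}F^*(h)\,d\pi\leq C\sum_{k\geq0}\frac{F^*(2^{k+1}t)}{2^kt}\leq4C\int_{2t}^\infty\frac{F^*(s)}{s^2}ds.
\end{equation}
Since $h\,d\nu_{L,j}=NgF_j(h)\,d\pi$, taking $t=a$ gives $\int h\,d\nu_{L,j}\leq CN$. On $\{h\leq t\}$ we have $d\nu_{L,j}\geq c(t)N\,d\pi$ with $c(t)>0$. Hence (3) and \eqref{tail} yield
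\[\int_{\Sp}F^*(h)|\ip ue|\,d\pi\leq\frac{C(t)}{T}+C\int_{2t}^\infty\frac{F^*(s)}{s^2}ds.\]
Choosing first $t$ and then $T$ large, we see that
\begin{equation}\label{small}
\int_{\Sp}F^*(h)|\ip ue|\,d\pi\to0\quad\hbox{uniformly as }T\to\infty.
\end{equation}

Let $0<\eta\leq1/2$ and take $\tilde g\in C^1(\Sp)$ with $|\tilde g-g|\leq\eta g$. Let $\tilde P_j$ be defined as $P_j(L,e)$, but with $\tilde g$ in place of $g$. By (2) and (3),
\[|P_j(L,e)-\tilde P_j|\leq\eta\int_{\Sp}\big(h+(n+1)T|\ip ue|\big)d\nu_{L,j}\leq C_1\eta N,\]
where $C_1$ does not depend on $\eta$. Lemma \ref{identity}, \eqref{sign} and \eqref{major} give
\[-\frac{\ep\tilde P_j}{N}\geq\frac{c_0\min g}{2}\,\pi(h\leq t_0)-C(\tilde g)\int_{\Sp}F^*(h)|\ip ue|\,d\pi.\]
By Lemma \ref{distribution}, the first term on the right is at least a constant $c_1>0$ independent of $\eta$. Fix $\eta$ with $C_1\eta<c_1/2$, and apply \eqref{small}.
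\end{proof}

\subsection{A fixed point argument}
We describe a body by a normalized shape $K$, a position $z$ of the origin, and a linear distortion $\exp S$. The shapes form a compact convex set, and Proposition \ref{key} supplies a boundary condition for $S$.

\begin{proposition}\label{fixed}
For each $j\geq t_1$ there are a convex body $L$ with $\min_{\Sp}h_L=a$ and a number $\gamma>0$ such that $S_L=\gamma\nu_{L,j}$. If $f$ is even, $L$ can be chosen $o$-symmetric.
\end{proposition}
\begin{proof}
Step 1: The map. A small $\delta\in(0,1)$ and then a large $R$ will be chosen below. Let $\mathcal{C}$ be the set of triples $(K,z,S)$, where $K$ is a convex body and
\[B\subset K\subset(n+1)B,\qquad z\in(n+1)B,\qquad S\in\Sym,\quad|S|\leq R.\]
Identifying $K$ with $h_K$, we view $\mathcal{C}$ as a compact convex subset of the Banach space $C(\Sp)\times\Euc\times\Sym$. For a compact convex set $Z$, let $\Pi_Z$ denote the nearest point projection onto $Z$.

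Given $(K,z,S)\in\mathcal{C}$, put $\hat K=K-\Pi_{(1-\delta)K}(z)$ and $\hat h=h_{\hat K}$. Then
\begin{equation}\label{hat}
\delta B\subset\hat K\subset2(n+1)B.
\end{equation}
Let $A=\lambda\exp S$ and $L=A\hat K$, where $\lambda>0$ is determined by $\min_{\Sp}h_L=a$. For $0<|y|\leq1/a$ set $G(y)=g(y/|y|)F_j(1/|y|)$, and define
\[d\sigma=G\Big(\frac{A^{-1}u}{\hat h(u)}\Big)\hat h(u)^{-n-2}d\theta.\]
The argument of $G$ lies on $\partial L^\circ$. Since $F_j$ is truncated, $G$ is bounded between two positive constants that do not depend on $\delta$ or $R$. If $\xi$ is positively $1$-homogeneous, then \eqref{cov} and the transformation rule for surface area measures give
\begin{equation}\label{transf}
\begin{aligned}
\int_{\Sp}\xi\,d\nu_{L,j}&=\frac1{\det A}\int_{\Sp}\xi(A^{-1}u)\,d\sigma,\\
\int_{\Sp}\xi\,dS_L&=\det A\int_{\Sp}\xi(A^{-1}u)\,dS_K.
\end{aligned}
\end{equation}
It therefore suffices to find a triple for which $S_K$ is a multiple of $\sigma$.

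Define $b\in\Euc$ and $\Xi\in\Sym$ by
\[b=\int_{\Sp}u\,d\sigma,\qquad\tr(\Xi Q)=\int_{\Sp}\ip{D\hat h}{Qu}\,d\sigma\quad\forall Q\in\Sym.\]
Let $\sigma'$ be $\sigma$ plus an atom of mass $|b|$ at $-b/|b|$, with $\sigma'=\sigma$ if $b=o$. There is a unique body $M$ with $S_M=\sigma'$ whose John ellipsoid is centered at $o$. By \eqref{john}, the formula
\[\mathcal{T}(K,z,S)=\Big(A_M^{-1}M,\ \Pi_{(1-\delta)K}(z-b),\ \Pi_{\{|\cdot|\leq R\}}(S-\ep\Xi)\Big)\]
defines a map of $\mathcal{C}$ into itself.

This map is continuous. Indeed, along a convergent sequence of triples the densities of $\sigma$ converge uniformly, and the gradients $D\hat h$ converge boundedly almost everywhere. Thus $b$ and $\Xi$ converge, and $\sigma'$ converges weakly. The mass of $\sigma'$ is bounded, so $V(M)$ is bounded by the isoperimetric inequality. Since $d\sigma'\geq c\,d\theta$, we also have
\[(n+1)V(M)=\int_{\Sp}h_M\,d\sigma'\geq c'\max_{\Sp}h_M.\]
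Blaschke's selection theorem and the uniqueness in Minkowski's theorem now show that $M$ converges.

By Schauder's theorem, $\mathcal{T}$ has a fixed point $(K,z,S)$. If $f$ is even, we restrict $\mathcal{T}$ to the invariant compact convex subset on which $K=-K$ and $z=o$.

Step 2: For small $\delta$ we have $b=o$. At the fixed point, $z\in(1-\delta)K$, so $\hat K=K-z$. Moreover, $-b$ belongs to the normal cone of $(1-\delta)K$ at $z$. As $o\in(1-\delta)K$, this gives $\ip bz\leq0$.

Suppose $b\neq o$. For $u_0=-b/|b|$ we have $\hat h(u_0)=\delta h_K(u_0)\leq(n+1)\delta$. By \eqref{hat}, $\hat h\leq3(n+1)\delta$ on the cap of radius $\delta$ around $u_0$. Therefore, for small $\delta$,
\[\ip bz=\int_{\Sp}(h_K-\hat h)\,d\sigma\geq\int_{\Sp}(1-\hat h)\,d\sigma\geq c\,\delta^{-2}-C,\]
where $c,C>0$ depend only on $n$ and the bounds for $G$. We fix $\delta$ so small that this is a contradiction.

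Step 3: For large $R$ we have $\Xi=0$. Otherwise the fixed point equation gives
\[|S|=R,\qquad-\ep\Xi=\kappa S\quad\hbox{for some }\kappa>0.\]
Let $a_0\leq\dots\leq a_n$ be the eigenvalues of $A$, and let $e$ be a unit eigenvector for $a_n$. Then $\ip{Se}{e}>0$. The matrices $A$ and $Q_e$ commute, and $Dh_L(A^{-1}u)=A\,D\hat h(u)$. Thus \eqref{transf} yields
\begin{equation}\label{wrong}
\ep P_j(L,e)=\frac{\ep\tr(\Xi Q_e)}{\det A}=\frac{(n+1)\kappa\ip{Se}{e}}{\det A}>0.
\end{equation}

Put $T=2(n+1)a_n$. By \eqref{hat}, we have $|\ip xe|\leq T$ on $L$ and $h_L(u)\geq\delta a_n|\ip ue|$. Hence (1)--(3) of Proposition \ref{key} hold with $C_0=2(n+1)/\delta$. Also $a\leq2(n+1)a_0$, and since $S$ is trace-free,
\[T\geq a\,\frac{a_n}{a_0}\geq a\exp\big(R/\sqrt{n+1}\big).\]
For large $R$, Proposition \ref{key} contradicts \eqref{wrong}.

Step 4: Conclusion. We now have $\sigma=S_M$ and $M=A_MK$. Applying $\Xi=0$ to the trace-free part of $A_M$, and using $D\hat h\in\hat K$, we get
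\begin{align*}
\frac{\tr A_M}{n+1}\int_{\Sp}\hat h\,dS_M&=\int_{\Sp}\ip{A_MD\hat h}{u}\,dS_M\\
&\leq\int_{\Sp}h_{A_M\hat K}\,dS_M=(n+1)V(M).
\end{align*}
On the other hand, \eqref{mink} gives
\[\int_{\Sp}\hat h\,dS_M\geq(n+1)V(M)(\det A_M)^{-\frac1{n+1}}.\]
So the arithmetic mean of the eigenvalues of $A_M$ does not exceed their geometric mean. Thus $A_M$ is a multiple of the identity, and $S_K$ is a multiple of $S_M=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $j\geq t_1$, and let $L$ be any body with $\min h_L=a$ and $S_L=\gamma\nu_{L,j}$. Let $Te$, with $e\in\Sp$, be a point of $L$ of largest norm. Then $h_L\geq T\ip ue_+$. Since $\int u\,d\nu_{L,j}=o$,
\[T\int_{\Sp}|\ip ue|\,d\nu_{L,j}=2T\int_{\Sp}\ip ue_+\,d\nu_{L,j}\leq2\int_{\Sp}h_L\,d\nu_{L,j}.\]
By \eqref{Pzero}, $P_j(L,e)=0$. Proposition \ref{key} with $C_0=2$ therefore gives
\[\max_{\Sp}h_L=T<T_0,\]
where $T_0$ does not depend on $j$. For $j\geq\max\{t_1,T_0\}$, the body from Proposition \ref{fixed} thus satisfies $\varphi_j(h_L)=\varphi(h_L)$ and solves \eqref{OM}. Any solution of \eqref{OM} with $\min h=a$ also solves the truncated problem for large $j$, and so lies in $T_0B$.
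\end{proof}

\section{Solutions with prescribed volume}
In this section $f$ and $\varphi$ satisfy (1) and (3) of Theorem \ref{thmB}, and $\varphi$ is continuous.

\subsection{Notions and notation}
In the case (3-a), let $\mathcal{K}$ be the class of $o$-symmetric convex bodies. In the case (3-b), let $\mathcal{K}$ be the class of convex bodies whose John ellipsoid is centered at $o$. Write $a(K)$ for the least eigenvalue of $A_K$. For $0<\rho<R$ define
\begin{align*}
X&=\{K\in\mathcal{K}:V(K)=V(RB),\ a(K)\geq\rho\},\\
\partial X&=\{K\in X:a(K)=\rho\},\\
X_0&=\{K\in X:A_K\hbox{ is a multiple of }I\}.
\end{align*}
By \eqref{john}, every $K\in X$ satisfies
\begin{equation}\label{det}
\Big(\frac R{n+1}\Big)^{n+1}\leq\det A_K\leq R^{n+1}.
\end{equation}
Hence all three sets are compact. Each of them contains an ellipsoid.

Put $\phi(s)=\int_1^sdt/\varphi(t)$, $m=2(n+1)$, and
\[\E_-(K)=\int_{\Sp}\phi(|A_Ku|)\,d\mu_f,\qquad\E_+(K)=\int_{\Sp}\phi(m|A_Ku|)\,d\mu_f.\]

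\subsection{Deformation and approximation}
\begin{proposition}\label{criterion}
Suppose that for some $0<\rho<R$ one of the following holds:
\begin{itemize}
\item[(I)] $\E_+(RB)<\min_{\partial X}\E_-$,
\item[(II)] $\max_{\partial X}\E_+<\min_{X_0}\E_-$.
\end{itemize}
Then a translate of some $K\in X$ solves \eqref{OM}. In the case (3-a), no translation is needed.
\end{proposition}
\begin{proof}
In the case (3-b) we assume, until Step 4, that $\varphi$ is strictly increasing and that $\varphi(s)\leq Cs^{n+2}$ near zero.

Step 1: The energy. In the case (3-a), put $z(K)=o$. In the case (3-b), for any convex body $K$, let $z(K)$ be the maximizer of the strictly concave function
\[z\mapsto\int_{\Sp}\phi(h_{K-z})\,d\mu_f,\qquad z\in\operatorname{int}K.\]
If $z$ is at a small distance $r$ from $\partial K$, then $h_{K-z}\leq Cr$ on a cap of radius $r$, and so the integral is at most $C-c/r$. These constants are locally uniform in $K$. Hence $z(K)$ exists, is unique, and depends continuously on $K$. In both cases the energy
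\[\E(K)=\int_{\Sp}\phi(h_{K-z(K)})\,d\mu_f\]
is continuous, and \eqref{john} shows that
\begin{equation}\label{sandwich}
\E_-\leq\E\leq\E_+\quad\hbox{on }\mathcal{K}.
\end{equation}

Step 2: The first variation. Let $K\in X$ and $\xi\in C(\Sp)$. In the case (3-a), all such functions are taken to be even. With $h=h_{K-z(K)}$, define
\[\ell_K(\xi)=\frac{\int_{\Sp}\xi\,dS_K}{(n+1)V(K)},\qquad\mathcal{G}_K(\xi)=\int_{\Sp}\frac{\xi-\ell_K(\xi)h}{\varphi(h)}\,d\mu_f.\]
The expression $\mathcal{G}_K(\xi)$ is linear in $\xi$ and continuous in $(K,\xi)$. If $\mathcal{G}_K\equiv0$, then $K-z(K)$ solves \eqref{OM}.

For small $t\geq0$ consider the Wulff shape
\[M_t=\{x:\ip xu\leq h_K(u)+t\xi(u)\quad\forall u\in\Sp\}.\]
It depends continuously on $(K,\xi,t)$, and $\frac d{dt}V(M_t)=\int\xi\,dS_{M_t}$ by Aleksandrov's lemma; see \cite[Sec.~7.5]{Sch}. Choose $\lambda_t$ with $V(\lambda_tM_t)=V(K)$, and let $K_{t,\xi}\in\mathcal{K}$ be the translate of $\lambda_tM_t$ whose John ellipsoid is centered at $o$. We claim that
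\begin{equation}\label{variation}
\E(K_{t,\xi})\leq\E(K)+t\,\mathcal{G}_K(\xi)+o(t)\quad\hbox{as }t\to0^+,
\end{equation}
uniformly for $K\in X$ and $\xi$ in a compact subset of $C(\Sp)$.

Indeed, by compactness and continuity we have, uniformly,
\[\lambda_t=1-t\ell_K(\xi)+o(t),\qquad z_t:=\lambda_t^{-1}z(\lambda_tM_t)\to z(K).\]
Since $\phi$ is increasing and $h_{M_t}\leq h_K+t\xi$,
\begin{align*}
\E(K_{t,\xi})&\leq\int_{\Sp}\phi\big(\lambda_t(h_{K-z_t}+t\xi)\big)\,d\mu_f\\
&=\int_{\Sp}\phi(h_{K-z_t})\,d\mu_f+t\,\mathcal{G}_K(\xi)+o(t).
\end{align*}
The last integral is at most $\E(K)$, which proves \eqref{variation}.

If (I) holds, then by \eqref{sandwich} a minimizer $K$ of $\E$ on $X$ does not belong to $\partial X$. Thus $K_{t,\pm\xi}\in X$ for small $t$, and \eqref{variation} gives $\mathcal{G}_K\equiv0$.

Step 3: The case (II). By \eqref{sandwich} we can choose $\alpha$ with
\[\max_{\partial X}\E<\alpha<\beta:=\min_{X_0}\E.\]
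The compact set $Y=\{K\in X:\E(K)\geq\alpha\}$ is disjoint from $\partial X$. Suppose $\mathcal{G}_K\not\equiv0$ for every $K\in Y$. A finite partition of unity provides a continuous map $K\mapsto\xi_K$ on $Y$ with $\mathcal{G}_K(\xi_K)\leq-1$.

Take a continuous function $\chi:X\to[0,1]$ that vanishes on $\{\E\leq\alpha\}$ and equals one on $\{\E\geq\beta\}$. For small $\tau>0$ put
\[\mathcal{D}(K)=K_{\tau\chi(K),\xi_K}\quad\hbox{on }Y,\qquad\mathcal{D}(K)=K\quad\hbox{on }X\setminus Y.\]
Then $\mathcal{D}:X\to X$ is continuous and fixes $\partial X$ pointwise. By \eqref{variation},
\[\E(\mathcal{D}(K))\leq\E(K)-\tfrac12\tau\chi(K).\]
Since $\E$ is bounded on $X$, some iterate $\mathcal{D}^k$ maps $X$ into $\{\E<\beta\}$. In particular its image misses $X_0$.

The set $\Sigma=\{S\in\Sym:S\geq\log(\rho/R)I\}$ is compact and convex, and contains $0$ in its interior. For $S\in\Sigma$, the ellipsoid $E_S=R\exp(S)B$ belongs to $X$, and $E_S\in\partial X$ if $S\in\partial\Sigma$. Send $S$ to the trace-free part of $\log A_{\mathcal{D}^k(E_S)}$. This is a continuous map $\Sigma\to\Sym\setminus\{0\}$ that is the identity on $\partial\Sigma$, contrary to Brouwer's theorem. Hence $\mathcal{G}_K\equiv0$ for some $K\in Y$.

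Step 4: Approximation. For a general $\varphi$ as in (3-b), the functions
\[\varphi^{(i)}(s)=\min\{\varphi(s)+s/i,\ i\,s^{n+2}\}\]
satisfy the temporary assumptions. They converge to $\varphi$ uniformly on compact subsets of $[0,\infty)$. The strict inequalities (I) and (II) only involve $\phi$ on a compact subinterval of $(0,\infty)$, so they persist for large $i$.

We obtain $K_i\in\mathrm{K}_o$, each a translate of a member of $X$, such that
\[\varphi^{(i)}(h_{K_i})\,dS_{K_i}=\gamma_i\,d\mu_f.\]
A subsequence converges to some $K\in\mathrm{K}_o$, again a translate of a member of $X$. Along it, the left-hand sides converge weakly to $\varphi(h_K)\,dS_K$. This measure is not zero, because $\int h_K\,dS_K>0$. Hence $\gamma_i$ tends to some $\gamma\in(0,\infty)$, and $K$ solves \eqref{OM}.
\end{proof}

\subsection{Proofs}
Below, $c$, $C$, $C_1$ and $C_2$ are positive constants that depend only on $n$ and the bounds for $f$.

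\begin{lemma}\label{slow}
If $\int_1^\infty s^n/\varphi(s)\,ds=\infty$, then \textup{(I)} holds with $\rho=1$ for some $R>1$.
\end{lemma}
\begin{proof}
Put $U(t)=\int_1^ts^n/\varphi(s)\,ds$. Let $K\in\partial X$, and let $1=a_0\leq\dots\leq a_n$ be the eigenvalues of $A=A_K$. The part of $B$ in the cone over $\{u\in\Sp:|Au|\leq s\}$ lies in a box with half-sides $1,s/a_1,\dots,s/a_n$. By \eqref{det},
\[\mu_f(|Au|\leq s)\leq Cs^nR^{-n-1}.\]
For large $R$ and $s\leq2mR$, this is at most $\mu_f(\Sp)/2$. Since $|Au|\geq1$, we get
\begin{align*}
\E_-(K)-\E_+(RB)&=\int_{mR}^\infty\frac{\mu_f(|Au|>s)}{\varphi(s)}ds-\int_1^{mR}\frac{\mu_f(|Au|\leq s)}{\varphi(s)}ds\\
&\geq cR^{-n}\big(U(2mR)-U(mR)\big)-CR^{-n-1}U(mR).
\end{align*}
If (I) failed for all large $R$, we would have $U(2t)\leq(1+C/t)U(t)$ for all large $t$. As $\prod_k(1+C2^{-k})$ converges, $U$ would be bounded.
\end{proof}

\begin{lemma}\label{fast}
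If $\int_1^\infty s^n/\varphi(s)\,ds<\infty$ and $\varphi$ is not critical, then \textup{(I)} or \textup{(II)} holds for some $0<\rho<R$.
\end{lemma}
\begin{proof}
Now $\Psi$ is finite. Adding a constant to $\phi$ does not affect (I) or (II), so we take $\phi=-\Psi$. As $\Psi$ decreases,
\begin{equation}\label{doubling}
W(t)\leq(t/s)^{n+1}W(s)\quad\hbox{for }t\geq s.
\end{equation}
Define $W^*(s)=\sum_{k\geq0}2^{-k}W(2^ks)$. Then
\[W^*(1)=\sum_{k\geq0}2^{kn}\Psi(2^k)\leq2\int_1^\infty\frac{s^n}{\varphi(s)}ds<\infty.\]

Let $A$ be symmetric and positive definite, with least eigenvalue $r$ and corresponding unit eigenvector $e$. By \eqref{cov},
\[\det A\int_{\Sp}\Psi(|Au|)\,d\theta=\int_{\Sp}W\big(|A^{-1}u|^{-1}\big)\,d\theta.\]
Here $r\leq|A^{-1}u|^{-1}\leq r/|\ip ue|$. Thus the argument of $W$ lies in $[r,2r]$ on $\{|\ip ue|\geq1/2\}$, and it lies in $[2^kr,2^{k+1}r]$ on a set of measure at most $C2^{-k}$. By \eqref{doubling}, the right-hand side lies between $cW(2r)$ and $CW^*(r)$. We apply this to $A_K$ and $mA_K$ and use \eqref{det}. For all $K\in X$ we obtain
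\begin{equation}\label{bounds}
\begin{aligned}
-R^{n+1}\E_-(K)&\leq CW^*(a(K)),\\
-R^{n+1}\E_+(K)&\geq cW(2m\,a(K)).
\end{aligned}
\end{equation}

Suppose (I) fails for all $0<\rho<R$. Then \eqref{bounds} gives
\begin{equation}\label{fail}
W(t)\leq C_1W^*(\rho)\quad\hbox{whenever }t>2m\rho.
\end{equation}
Taking $\rho=1$, we see that $\overline W(s):=\sup_{t\geq s}W(t)$ is finite for all $s>0$. Fix an integer $l$ with $2^l>2m$ and $2^{1-l}C_1\leq1/2$. Split the sum defining $W^*(\rho)$ at $k=l$. By \eqref{fail} and \eqref{doubling},
\[\overline W(2^l\rho)\leq C_1\sum_{k<l}2^{kn}W(\rho)+\frac12\overline W(2^l\rho).\]
We absorb the last term, and use \eqref{doubling} on $[\rho,2^l\rho]$. This yields
\begin{equation}\label{almost}
W(t)\leq C_2W(s)\quad\hbox{for all }t\geq s.
\end{equation}

Since $\varphi$ is not critical, \eqref{almost} implies that there are $s<t$ for which $W(s)/W(t)$ is as large as we please. Put $\rho=s/(2m)$ and $R=(n+1)t$. By \eqref{det}, $a(K)\geq t$ on $X_0$. Hence \eqref{bounds} and \eqref{almost} give
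\[R^{n+1}\min_{X_0}\E_-\geq-CW(t),\qquad R^{n+1}\max_{\partial X}\E_+\leq-cW(s).\]
So (II) holds once $W(s)/W(t)$ is large enough.
\end{proof}

\begin{lemma}\label{interior}
Suppose $\varphi$ is non-decreasing, $\varphi(0^+)=0$, and $\int_0^1s^{n-1}/\varphi(s)\,ds=\infty$. Then every solution of \eqref{OM} satisfies $h_K>0$.
\end{lemma}
\begin{proof}
By \eqref{OM}, $\mu_f(h_K=0)=0$ and
\[\gamma\int_{\Sp}\frac{d\mu_f}{\varphi(h_K)}\leq S_K(\Sp)<\infty.\]
If $h_K(u_0)=0$, then $h_K(u)\leq|u-u_0|\max h_K$. Polar coordinates around $u_0$ then show that this integral diverges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemmas \ref{slow} and \ref{fast}, Proposition \ref{criterion} applies. The last assertion is Lemma \ref{interior}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). Suppose first that $\int_1^\infty s^n/\varphi(s)\,ds<\infty$. The function $F$ is continuous, piecewise monotone and not constant. Consider the last of its intervals of monotonicity on which it is not constant. Then $F$ is constant to the right of this interval, so it is monotone and non-constant on some half-line $[a,\infty)$. Theorem \ref{thmA} gives (b) and (c).

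Suppose next that the integral diverges. Since
\[\int_1^\infty\frac{s^n}{\varphi(s)}ds\leq2^n\sum_{k\geq0}2^{-k}W(2^k),\]
$\varphi$ is not critical. Theorem \ref{thmB} gives (b), and it gives (c) if $\varphi$ is non-decreasing with $\varphi(0^+)=0$.

The converse is the obstruction of Chou and Wang \cite{CW}, which we recall. Let $\varphi$ be a multiple of $s^{n+2}$. Fix $e\in\Sp$ and take the even density $g=1+\ip ue^2$. Any solution $K$ has $h_K>0$ by Lemma \ref{interior}. Since $W$ is constant and
\[\ip ue\ip{\n g}{e}=2\ip ue^2\big(1-\ip ue^2\big),\]
Lemma \ref{identity} gives $P(K,e)<0$. This contradicts \eqref{Pzero}, so both (b) and (c) fail.
\end{proof}

\end{document}
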